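# Canonical forms on the nonnegative parts of group compactifications, flag varieties and spaces of electrical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the totally nonnegative parts of the regular compactifications of a reductive group, including the wonderful compactification, those of the Richardson varieties of a symmetrizable Kac–Moody group, and the compactified space of planar electrical networks. By comparison with toric varieties, each is shown to be a positive geometry whose canonical form has no zeros. This confirms three predictions of Lam in [La2].

## Introduction

Positive geometries were introduced by Arkani-Hamed, Bai and Lam in [ABL]. A positive geometry is a semialgebraic set with a rational top form whose poles lie along the boundary, and whose residues are the corresponding forms of the boundary pieces. The nonnegative parts of toric varieties are examples [ABL], as are those of the flag varieties $G/P$ of finite type [La2]. In [La2, 3.4] Lam conjectures that the space of electrical networks is a positive geometry, and states the expectation that wonderful compactifications and Kac–Moody flag varieties are too. We prove these three statements in Propositions 12, 10 and 8. A Kac–Moody flag variety is usually infinite-dimensional, so in that case the statement concerns its Richardson varieties.

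Cell decompositions of the three spaces, analogous to that of [R], are known from [La1], [He] and [BH]. For the last two the closed cells are known to be balls ([HX], [BH], see also [EK]). These results describe real points. A canonical form must also be controlled on the complex variety, and on the Zariski closure of every face.

Our method is as follows. Each space has a birational parameterization by a torus, given by Laurent polynomials with nonnegative coefficients. As observed in [PSW] and [RW], such a map extends over the nonnegative part of a toric compactification. Following the push-forward heuristic of [ABL], we transport the invariant form of the torus. This form can have a pole only along a toric divisor. Therefore every pole carries a piece of the real boundary, and inherits a parameterization of the same kind. The absence of zeros passes to residues by adjunction, much as in [KLS2] and [La2], and this gives uniqueness. It then remains to control the singularities of the faces, which is done in Lemmas 6, 9 and 11.

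## Preliminaries

Varieties are complex and, unless we are passing to components or normalizations, defined over $\mathbb R$. Closures and interiors of sets of real points are taken in the Euclidean topology. The zeros and poles of a rational top form on an irreducible variety are prime divisors of its normalization.

**Positive geometries.** We use the definition of [La2, §2]. Let $X$ be an irreducible projective variety of dimension $d$. Let $X_{\ge0}\subset X(\mathbb R)$ be a semialgebraic set which is the closure of its interior, and suppose the interior is an oriented $d$-manifold. The *boundary* is the complement of the interior in $X_{\ge0}$. The components $C$ of its Zariski closure are required to be divisors along which $X$ is generically smooth. The *facet* in $C$ is the closure of the interior of $C\cap X_{\ge0}$ in $C(\mathbb R)$, with the induced orientation.

For $d=0$, an oriented point is a positive geometry with canonical form $\pm1$. For $d>0$, the pair $(X,X_{\ge0})$ is a *positive geometry* if all facets are positive geometries and there is exactly one nonzero rational $d$-form $\Omega$ with the following properties. It has simple poles along the divisors $C$ and no other poles, and each residue $\operatorname{Res}_C\Omega$ is the canonical form of the facet in $C$.

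The positive geometries met in this recursion are the *faces*. The geometry is *normal* if the varieties of all faces are normal, and *simplex-like* if $\Omega$ has no zeros.

We always orient the interior so that $\Omega$ is positive. Where $X_{\ge0}$ is a half-space $\{f\ge0\}$ and $\Omega=\frac{df}{f}\wedge\eta$, the induced orientation of the facet is then the one making the residue $\eta$ positive. So the signs in the recursion are automatically consistent.

Uniqueness is automatic if $\Omega$ has no zeros and at least one pole. Indeed, the ratio of a second such form to $\Omega$ is regular on the normalization of $X$, hence constant, and the residues force the constant to be $1$.

**Positive charts.** Let $\mathbb T=(\mathbb C^*)^d$, $\mathbb T_{>0}=\mathbb R_{>0}^d$ and
$$\omega_{\mathbb T}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.$$
A *positive chart* on an irreducible closed subvariety $X\subset\mathbb P^N$ is a birational map
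$$\phi=(f_0:\dots:f_N):\mathbb T\dashrightarrow X$$
in which each $f_i$ is a Laurent polynomial, possibly zero, with nonnegative real coefficients. Given $\phi$, we write $X_{>0}=\phi(\mathbb T_{>0})$ and let $X_{\ge0}$ be its closure. We let $\Omega_X$ be the rational form on $X$ corresponding to $\pm\omega_{\mathbb T}$, the sign being a choice of orientation. The set $X_{>0}$ is Zariski dense in $X$, and the same coordinates vanish at all of its points.

**Total positivity.** Let $G$ be a split connected reductive group or a symmetrizable Kac–Moody group, with pinning $(T,B^+,B^-,x_i,y_i)$, unipotent subgroups $U^\pm$ and Weyl group $W$. Write $x_i(a)=\exp(ae_i)$ and $y_i(a)=\exp(af_i)$.

Let $V_\lambda$ be the irreducible module of dominant highest weight $\lambda$. Let $\xi$ be a highest weight vector, and let $\xi^*$ be the functional which takes the coefficient of $\xi$. We need one consequence of the theory of canonical bases:
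$$\langle\xi^*,E\xi\rangle\ge0\quad\text{for every product $E$ of the $e_i$ and $f_i$.}\tag{$*$}$$
For a symmetric Cartan matrix this holds because $e_i$ and $f_i$ have nonnegative matrices in the canonical basis [Lu2, 22.1.7]. The general case follows by folding, which realizes each $e_i$ and $f_i$ as a sum of Chevalley generators of an algebra of symmetric type.

For a word $\mathbf i=(i_1,\dots,i_k)$ we write $e_{\mathbf i}=e_{i_1}\cdots e_{i_k}$, and similarly $f_{\mathbf i}$. The vectors $f_{\mathbf i}\xi$ span $V_\lambda$, and the functionals $\xi^*\circ e_{\mathbf i}$ span its graded dual. As usual, $\rho$ is a weight with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$.

**Key Example.** Let $Y$ be a smooth projective toric variety with torus $\mathbb T$, and let $Y_{\ge0}$ be the closure of $\mathbb T_{>0}$. Then $Y$ is covered by charts $\mathbb C^d$ in which $Y_{\ge0}$ is the orthant $\mathbb R_{\ge0}^d$ and
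$$\omega_{\mathbb T}=\pm\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}.$$
So $\omega_{\mathbb T}$ has no zeros, its poles are the toric divisors, and its residue along each of them is the invariant form of the open orbit in that divisor. Thus $(Y,Y_{\ge0})$ is a positive geometry [ABL].

## Proof of the Residue Recursion

We begin by comparing an arbitrary positive chart with the key example. The first lemma is essentially that of [PSW].

**1. Lemma.** *Let $\phi$ be a positive chart on $X$. Every smooth projective toric variety with torus $\mathbb T$ has a smooth projective toric modification $Y$ such that $\phi$ is regular at all points of $Y_{\ge0}$. Moreover $X_{\ge0}=\phi(Y_{\ge0})$, and on each torus orbit of $Y$ the map $\phi$ is given by Laurent polynomials with nonnegative coefficients.*

*Proof.* Choose the fan of $Y$ so that it also refines the normal fan of the Newton polytope of $\sum f_i$. Each maximal cone then determines a vertex of this polytope. Divide all the $f_i$ by the monomial of that vertex. There is no cancellation in $\sum f_i$, so in the corresponding chart $\mathbb C^d$ the $f_i$ become polynomials with nonnegative coefficients. One of them has positive constant term, and so does not vanish on $\mathbb R^d_{\ge0}$.

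This proves regularity. The equality $X_{\ge0}=\phi(Y_{\ge0})$ follows from compactness, and the last statement follows by setting some coordinates equal to zero. ∎

**2. Lemma.** *Let $C$ be a pole of $\Omega_X$. Then the valuation $\operatorname{ord}_C$ of the function field is the order of vanishing along a toric divisor $Y_C$, in some smooth projective toric variety. In particular the pole is simple.*

*Proof.* Let $Y$ be any smooth projective toric variety with torus $\mathbb T$, and let $Z\subset Y$ be the centre of $\operatorname{ord}_C$. Suppose that $Z$ is not an orbit closure. At a general point of $Z$ there are local coordinates $z_1,\dots,z_d$ such that the toric boundary is $z_1\cdots z_k=0$, for some $k\ge0$, and $z_{k+1}$ vanishes on $Z$. Up to a unit,
$$\omega_{\mathbb T}=z_{k+1}\cdot\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{k+1}}{z_{k+1}}\wedge dz_{k+2}\wedge\dots\wedge dz_d .$$
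If $z$ is a local equation of $C$, each factor of the wedge product is a multiple of $dz/z$ plus a form regular at the generic point of $C$. So the wedge product has at most a simple pole along $C$. Since $\operatorname{ord}_C z_{k+1}\ge1$, the form $\Omega_X$ has no pole along $C$, a contradiction.

Hence the centre is always an orbit closure, and blowing it up gives another smooth projective toric variety. By Zariski's lemma [KM, 2.45], the centre becomes a divisor after finitely many such steps. ∎

For every positive chart we now fix $Y$ as in Lemma 1, containing $Y_C$ for each of the finitely many poles $C$.

**3. Lemma.** *Suppose that $X$ is normal, and let $C$ be a pole of $\Omega_X$.*

1. *The restriction of $\phi$ to the open orbit of $Y_C$ is a positive chart on $C$. For this chart $C_{\ge0}\subset X_{\ge0}$ and $\Omega_C=\operatorname{Res}_C\Omega_X$.*
2. *There is a Zariski open set $U\subset X$, meeting $C$, such that near each point of $U\cap X_{\ge0}$ the triple $(X,X_{\ge0},\Omega_X)$ is isomorphic to an open piece of $(Y,Y_{\ge0},\pm\omega_{\mathbb T})$. We have $C\cap U\cap X_{\ge0}\subset C_{\ge0}$, and no point of $C\cap U$ is an interior point of $X_{\ge0}$.*

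*Proof.* Let $U$ be the set of points where $\psi=\phi^{-1}:X\dashrightarrow Y$ is regular. Its complement has codimension at least two. Let $Y'\supset Y_{\ge0}$ be the set of points where $\phi$ is regular. Then $\phi$ and $\psi$ are mutually inverse isomorphisms
$$\phi^{-1}(U)\cong\psi^{-1}(Y').$$
The divisors $Y_C$ and $C$ define the same valuation. So their generic points lie in these two open sets and correspond to each other. Together with Lemma 1 and the key example, this gives (1).

Since $X_{\ge0}=\phi(Y_{\ge0})$, the isomorphism carries $Y_{\ge0}\cap\phi^{-1}(U)$ onto the whole of $X_{\ge0}\cap U$. So (2) also follows from the key example. ∎

The next lemma is a standard form of adjunction.

**4. Lemma.** *Let $S$ be a normal variety, and let $\Omega$ be a rational top form on $S$ with divisor $-D$, where $D$ is effective and reduced. Let $C$ be a component of $D$, with normalization $\nu:\tilde C\to C$. Then $\eta=\operatorname{Res}_C\Omega$ has no zeros on $\tilde C$. It has a pole along every prime divisor of $\tilde C$ whose image lies in a second component of $D$.*

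*Proof.* Localize at the generic point of a prime divisor $Z\subset C$. There $S$ is normal of dimension two, hence Cohen–Macaulay. Applying $\mathcal Hom(-,\omega_S)$ to the ideal sequence of $C$ gives
$$0\to\omega_S\to\omega_S(C)\xrightarrow{\operatorname{Res}}\omega_C\to0 .$$
By assumption $\omega_S(D)=\mathcal O_S\,\Omega$. Hence $\omega_C=J\eta$, where $J\subset\mathcal O_C$ is the image of the ideal of $D-C$.

Now $\nu_*\omega_{\tilde C}\subset\omega_C$. So a generator of $\omega_{\tilde C}$ at the points above $Z$ has the form $f\eta$ with $f\in J$. Thus $\eta$ has no zero at these points. If $Z\subset D-C$, then $f$ vanishes at them and $\eta$ has a pole. ∎

**5. Admissible stratifications.** Let $X\subset\mathbb P^N$ have a positive chart. Suppose $X$ is partitioned into finitely many locally closed subvarieties, called strata. We assume that each stratum is smooth, affine, equidimensional and defined over $\mathbb R$, but not that it is irreducible. We call the stratification *admissible* if the following conditions hold.

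- **(A1)** The closure $\overline R$ of a stratum is normal and is a union of strata. It is smooth at every point of every stratum of codimension one in $\overline R$.
- **(A2)** The stratum containing a point is determined by the set of coordinates which vanish at that point.
- **(A3)** $\Omega_X$ has no zeros, and none of its poles meets the open stratum.
- **(A4)** There are poles $H_1,\dots,H_m$ of $\Omega_X$, with $m\ge0$, which are Cartier divisors and have the following property. Every irreducible component $S$ of the closure of a stratum has rational singularities outside the union of those $H_j$ which do not contain $S$.

By normality the components of $\overline R$ are disjoint. For such a component $S$ we write $S^\circ=S\cap R$.

**6. Lemma.** *Let $R$ be a stratum of an admissible stratification. The real points of any dense Zariski open subset of $\overline R$ are dense in $\overline R(\mathbb R)$.*

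*Proof.* A smooth real point of a variety is a limit of real points outside any given nowhere dense subvariety. So it suffices to show that $R(\mathbb R)$ is dense, and we use induction on $\dim R$.

Since $R$ is affine, $\overline R\setminus R$ has pure codimension one. A real point $p$ of this set therefore lies in $\overline{R'}$ for some stratum $R'$ of codimension one. By induction $p$ is a limit of real points of $R'$. These are smooth points of $\overline R$ by (A1), and hence limits of real points of $R$. ∎

**7. Proposition.** *Let $X$ have a positive chart and an admissible stratification. Then $(X,X_{\ge0})$ is a normal positive geometry with canonical form $\Omega_X$, and all of its faces are simplex-like. The interior of each face is an open cell, and is a connected component of the set of real points of a stratum.*

*Proof.* Consider an irreducible component $S$ of the closure of a stratum, equipped with a positive chart $\phi$. Let $D_S$ be the union of the poles of $\Omega_S$. Call $S$ *good* if

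- (a) $\Omega_S$ has no zeros and $D_S\cap S^\circ=\emptyset$, and
- (b) $S\cap H_j\subset D_S$ whenever $S\not\subset H_j$.

The variety $X$ is good. We prove the assertions of the proposition for every good $S$, by induction on $d=\dim S$. The case $d=0$ is clear, so let $d>0$.

*The poles are good.* Let $C$ be a pole of $\Omega_S$, with the chart of Lemma 3. By (a) and (A1), $C$ is a component of the closure of a stratum of dimension $d-1$. In particular it is normal, and no other pole meets $C^\circ$. Both $S$ and $C$ are smooth along $C^\circ$, so the residue $\Omega_C$ is regular on $C^\circ$. It has no zeros by Lemma 4.

Suppose $C\not\subset H_j$. Then $S\cap H_j$ is a union of poles of $\Omega_S$ different from $C$, and $C\cap H_j$ has pure codimension one in $C$. So $C\cap H_j\subset D_C$ by Lemma 4. Thus $C$ is good, and the induction hypothesis applies to it.

*The set $S_{>0}$ is an open cell.* By (A2) it lies in a single stratum. Being Zariski dense, it lies in $S^\circ$. The form $\Omega_S$ is regular on the smooth variety $S^\circ$, and its pull-back to $\mathbb T$ vanishes nowhere. Hence $\phi$ is étale on a Zariski neighbourhood of $\mathbb T_{>0}$. It is also birational, so it is an open immersion there. Therefore $S_{>0}\cong\mathbb R_{>0}^d$ is open in $S(\mathbb R)$, and $\Omega_S$ orients it.

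*The rest of $S_{\ge0}$ lies in $D_S$.* Let $y\in Y_{\ge0}\setminus\mathbb T_{>0}$, and suppose that $p=\phi(y)\notin D_S$. By (b) and (A4), $S$ has rational singularities at $p$. Near $p$ the form $\Omega_S$ is a section of $\omega_S$, so it stays regular on every resolution. This contradicts the fact that $\omega_{\mathbb T}$ has a pole along a toric divisor through $y$. Hence
$$\phi(Y_{\ge0}\setminus\mathbb T_{>0})\subset D_S .$$
In particular $D_S\neq\emptyset$. Also $S_{>0}$ is closed in $S^\circ(\mathbb R)$, so it is a connected component.

*The boundary and the facets.* Let $C$ be a pole and let $U$ be as in Lemma 3. By Lemma 6 the set $C(\mathbb R)\cap U$ is dense in $C(\mathbb R)$. It contains no interior point of $S_{\ge0}$, so neither does $C(\mathbb R)$. It follows that the interior of $S_{\ge0}$ is exactly $S_{>0}$, and the boundary is $S_{\ge0}\cap D_S$. The boundary contains each $C_{>0}$, so its Zariski closure is $D_S$.

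Let $I$ be the interior of $C\cap S_{\ge0}$ in $C(\mathbb R)$. By induction $I$ contains $C_{>0}$. On the other hand $I\cap U$ is dense in $I$, and lies in $C_{\ge0}$ by Lemma 3. So the facet in $C$ is $C_{\ge0}$. By induction it is a positive geometry, with canonical form $\Omega_C=\operatorname{Res}_C\Omega_S$.

Finally $\Omega_S$ has no zeros and at least one pole, which gives uniqueness. ∎

## Proof of the Conjectures

We start with flag varieties, since their canonical form is needed for the group. Let $G$ be a symmetrizable Kac–Moody group and $\mathcal B=G/B^+$. For $u\le v$ in $W$ put
$$\mathcal R_{u,v}=(B^-\dot uB^+\cap B^+\dot vB^+)/B^+ .$$
This is a smooth affine variety of dimension $\ell(v)-\ell(u)$. Its closure is the union of the $\mathcal R_{u',v'}$ with $u\le u'\le v'\le v$. The closure is irreducible and normal, and has rational singularities [KS].

The nonnegative part $\mathcal B_{\ge0}$ is the closure of the set of points $y_{i_1}(a_1)\cdots y_{i_k}(a_k)B^+$ with all $a_j\ge0$. The set $\mathcal R_{u,v;>0}=\mathcal R_{u,v}\cap\mathcal B_{\ge0}$ is a cell, by [R] in finite type and by [BH] in general. Let $\mathcal R_{u,v;\ge0}$ be its closure. In finite type the next proposition is proved in [La2].

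**8. Proposition.** *For all $u\le v$, the pair $(\overline{\mathcal R}_{u,v},\mathcal R_{u,v;\ge0})$ is a normal, simplex-like positive geometry. The poles of its canonical form are all the components of $\overline{\mathcal R}_{u,v}\setminus\mathcal R_{u,v}$.*

*Proof.* First let $X=\overline{\mathcal R}_{1,v}$ be a Schubert variety. Embed it in projective space by the finitely many coordinates $p_{\mathbf i}(g)=\langle\xi^*,e_{\mathbf i}\,g\,\xi\rangle$ of $V_\rho$ which do not vanish identically on it. For a reduced expression $v=s_{i_1}\cdots s_{i_k}$ put
$$\phi(a_1,\dots,a_k)=y_{i_1}(a_1)\cdots y_{i_k}(a_k)B^+ .$$
This is the restriction of the Bott–Samelson resolution to an open subset, so it is birational. By $(*)$ it is a positive chart. We check that the $\mathcal R_{u',v'}\subset X$ form an admissible stratification.

Condition (A4) holds with $m=0$. Condition (A2) holds because the weights occurring in a point of $\mathcal R_{u',v'}$ have $u'\rho$ as their highest element and $v'\rho$ as their lowest.

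For (A1), recall the Kazhdan–Lusztig product decomposition (see [BH]). For $u'\le r\le v'$, the open part of $\overline{\mathcal R}_{u',v'}$ lying in $\dot rU^-B^+/B^+$ is isomorphic, compatibly with the strata, to
$$(\overline{\mathcal R}_{u',r}\cap B^+\dot rB^+/B^+)\times(\overline{\mathcal R}_{r,v'}\cap B^-\dot rB^+/B^+).$$
A stratum of codimension one has the form $\mathcal R_{u',r}$ or $\mathcal R_{r,v'}$. It lies in the corresponding open part and is open in one factor, while the other factor is an affine line. This gives the required smoothness.

For (A3), suppose that a pole of $\Omega_X$ meets $\mathcal R_{1,v}$. By Lemma 3 there is then a point $y\in Y_{\ge0}\setminus\mathbb T_{>0}$ with $\phi(y)\in\mathcal R_{1,v}$. Take a sequence in $\mathbb T_{>0}$ converging to $y$. We have
$$p_{(i)}/p_\emptyset=\sum_{j:\,i_j=i}a_j,$$
and $p_\emptyset\ne0$ on $\mathcal R_{1,v}$. So the sequence is bounded, and a subsequence converges to some $a\in\mathbb R_{\ge0}^k$. Since $\phi(y)$ lies in the Bruhat cell of $v$, no $a_j$ is zero. Hence $y\in\mathbb T_{>0}$, a contradiction.

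Let $E$ be the sum of the Schubert divisors of $X$ and the divisor of $p_\emptyset$. Its support is $X\setminus\mathcal R_{1,v}$. It is an anticanonical divisor, by the canonical bundle formula for the Bott–Samelson resolution [Ku, 8.1.2]. The poles of $\Omega_X$ are simple and lie in $E$. So $\operatorname{div}\Omega_X+E$ is effective and linearly equivalent to zero, and hence is zero. This proves (A3), and Proposition 7 applies.

It remains to identify the faces. Suppose that a Richardson variety $S$ carries a face whose form has poles along all the Richardson divisors of $S$, as is the case for $S=X$. Every Bruhat interval of length two has two middle elements. So every Richardson variety of codimension two in $S$ lies on two of these divisors. By Lemma 4 each of the divisors has the same property as $S$.

By induction every $\overline{\mathcal R}_{u,v}$ carries such a face. Its interior is a connected component of $\mathcal R_{u,v}(\mathbb R)$ contained in the connected set $\mathcal R_{u,v;>0}$, and so equals that set. ∎

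Next let $G$ be reductive. Let $X$ be a *regular compactification* of $G$, that is, a smooth projective toroidal $G\times G$-equivariant embedding. The complement of $G$ is a simple normal crossings divisor $H_1\cup\dots\cup H_m$, whose nonempty partial intersections are the proper $G\times G$-orbit closures. The wonderful compactification of an adjoint group is an example.

The nonnegative part $X_{\ge0}$ is the closure of Lusztig's semigroup $G_{>0}$ [Lu1]. For a reduced expression $w_0=s_{i_1}\cdots s_{i_l}$, this semigroup is the image of the positive points under the birational map
$$\phi(a,t,b)=y_{i_1}(a_1)\cdots y_{i_l}(a_l)\;t\;x_{i_1}(b_1)\cdots x_{i_l}(b_l),\qquad t\in T.\tag{$**$}$$

Put $\mathbf G=G\times G$ and $\mathbf B^\pm=B^\pm\times B^\pm$. We use the following known facts. The last two hold equally for $\mathbf B^-$.

- **(G1)** The multiplication map of $U^-\times T\times U^+$ extends to an open immersion $U^-\times T_0\times U^+\to X$. Here $T_0$ is a toric variety for $T$, and its toric divisors correspond to $H_1,\dots,H_m$ [BK, 6.2].
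- **(G2)** $\mathbf B^+$ has finitely many orbits. Let $A$ be one of them, contained in the $\mathbf G$-orbit $O$. Then $\overline A$ is normal and Cohen–Macaulay, with rational singularities [HT]. Inside $\overline O$ it meets every $\mathbf G$-orbit properly, and $\overline A\cap H_j$ is generically reduced if $O\not\subset H_j$ ([Br], [HT]).
- **(G3)** The $T\times T$-fixed points are finite in number and lie in the closed $\mathbf G$-orbits, which are flag varieties of $\mathbf G$. For a general dominant cocharacter $\gamma$, two points of one $\mathbf G$-orbit lie in the same $\mathbf B^+$-orbit exactly when they have the same limit under $\gamma(z)$ as $z\to0$ ([BL], [Br]).

We stratify $X$ by the nonempty intersections $A\cap A^-$ of a $\mathbf B^+$-orbit with a $\mathbf B^-$-orbit. Inside $G$ these are the double Bruhat cells. For the wonderful compactification such partitions are studied in [LY].

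**9. Lemma.** *For a suitable projective embedding of $X$, the map $(**)$ is a positive chart and this stratification is admissible.*

*Proof.* Choose a very ample $\mathbf G$-linearized line bundle $L$ such that every $L(-H_j)$ is globally generated. After twisting the linearization by a character, $L|_G$ is equivariantly trivial. Then $H^0(X,L)$ is a $\mathbf G$-submodule of $\mathbb C[G]$, so it is the sum of the spaces of matrix coefficients of finitely many $V_\lambda$. As coordinates we take the nonzero functions
$$g\mapsto\langle\xi^*,e_{\mathbf i}\,g\,f_{\mathbf j}\,\xi\rangle$$
for these $\lambda$. They span $H^0(X,L)$ and are $T\times T$-weight vectors. By $(*)$, the map $\phi$ is a positive chart.

*(A2).* Each submodule $H^0(X,L(-H_j))$ is spanned by coordinates. So the set of vanishing coordinates of a point $x$ determines which $H_j$ contain $x$, and hence its $\mathbf G$-orbit. It also determines the vanishing coordinates of $\lim_{z\to0}\gamma(z)x$. These in turn determine the closed orbit and the weight of this fixed point. Distinct fixed points of a flag variety have distinct weights on an ample line bundle, so the fixed point itself is determined.

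Now (G3) and its opposite give (A2). Complex conjugation preserves the set of vanishing coordinates, so the strata are also defined over $\mathbb R$.

*(A1).* Let $A$ and $A^-$ meet in the $\mathbf G$-orbit $O$. They are transversal in $O$, because the Lie algebras of $\mathbf B^+$ and $\mathbf B^-$ span that of $\mathbf G$. They are affine, being orbits of solvable groups. So $R=A\cap A^-$ is smooth, affine and equidimensional.

Consider a stratum $A_1\cap A_1^-$ in $\overline A\cap\overline{A^-}$, lying in a $\mathbf G$-orbit $O_1$ of codimension $k$ in $\overline O$. By (G2) there are $a,b\ge0$ with
$$\operatorname{codim}_{O_1}A_1=\operatorname{codim}_OA+a,\qquad \operatorname{codim}_{O_1}A_1^-=\operatorname{codim}_OA^-+b .$$
Thus $\dim(A_1\cap A_1^-)=\dim R-(k+a+b)$, and $k+a+b>0$ unless the stratum is $R$. Since $\overline O$ is smooth, every component of $\overline A\cap\overline{A^-}$ has dimension at least $\dim R$. Hence this intersection is proper and equals $\overline R$. As a scheme it is Cohen–Macaulay, by (G2).

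Now suppose $k+a+b=1$. The varieties $\overline A$ and $\overline{A^-}$ are normal, so by homogeneity they are smooth along $A_1$ and $A_1^-$. At a point of $A_1\cap A_1^-$ their tangent spaces together contain that of $O_1$. If $k=1$, then $\overline A$ is also transversal to $O_1$ along $A_1$, by the reducedness in (G2) and homogeneity. In every case $\overline A$ and $\overline{A^-}$ are transversal in $\overline O$ at this point. So their intersection is smooth along all strata of codimension at most one. By Serre's criterion it is normal.

*(A3).* Let $\xi_-$ be a lowest weight vector of $V_\rho$, with coefficient functional $\xi_-^*$. Put
$$\delta_-(g)=\langle\xi_-^*,g\xi\rangle,\qquad\delta_+(g)=\langle\xi^*,g\xi_-\rangle .$$
These may be defined only on a finite cover of $G$, but $\delta=\delta_-\delta_+$ is a regular function on $G$. Its nonvanishing locus is the open stratum.

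The divisor of $\delta_-$ on $G/B^+$ is the reduced sum of the Schubert divisors. So by Proposition 8 and its proof, the form $\delta_-\cdot\bigwedge_j da_j/a_j$ has neither zeros nor poles on the affine space $U^-$. It is therefore a constant multiple of the invariant form $du_-$. The same argument applies to $U^+$. For $g=u_-tu_+$ we have, up to a constant in the first formula,
$$dg=(2\rho)(t)\,du_-\wedge\omega_T\wedge du_+,\qquad\delta(g)=(2\rho)(t)\,\delta_-(u_-)\,\delta_+(u_+),$$
where $dg$ is the invariant top form of $G$. Hence $\Omega_X=c\,dg/\delta$ for a nonzero constant $c$. By (G1), $\Omega_X$ also has a pole along every $H_j$. This proves (A3).

*(A4).* The $H_j$ are Cartier divisors, and we have just seen that they are poles. We must show that $\overline R\cap O$ has rational singularities. Let
$$Q=\{(g,x)\in\mathbf G\times(\overline A\cap O)\mid gx\in\overline{A^-}\}.$$
The map $(g,x)\mapsto(x,gx)$ from $Q$ to $(\overline A\cap O)\times(\overline{A^-}\cap O)$ is smooth, since $O$ is homogeneous. So $Q$ has rational singularities, by (G2).

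Let $\mathbf U^+$ be the unipotent radical of $\mathbf B^+$. The map $(bu,x)\mapsto(b,u,ux)$ identifies the open part of $Q$ above $\mathbf B^-\mathbf U^+$ with $\mathbf B^-\times\mathbf U^+\times(\overline R\cap O)$. Hence $\overline R\cap O$ has rational singularities. ∎

**10. Proposition.** *Let $X$ be a regular compactification of a split connected reductive group, for example the wonderful compactification of an adjoint group. Then $(X,X_{\ge0})$ is a normal positive geometry, and all of its faces are simplex-like. In the coordinates $(**)$ its canonical form is*
$$\pm\bigwedge_j\frac{da_j}{a_j}\wedge\omega_T\wedge\bigwedge_j\frac{db_j}{b_j},$$
*which is a constant multiple of $dg/\delta(g)$.*

*Proof.* Combine Lemma 9 and Proposition 7. ∎

We turn to electrical networks, where we use explicit local charts in place of a stratification of the complex variety. Let $n\ge2$. We first recall the results of [La1].

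The compactified space $E_n$ of circular planar networks with $n$ nodes is a linear section of the totally nonnegative Grassmannian $\operatorname{Gr}(n-1,2n)_{\ge0}$. It is a disjoint union of cells $E_\tau$, indexed by the perfect matchings $\tau$ of $2n$ points on a circle. The dimension of $E_\tau$ is the crossing number $c(\tau)$. For each $\tau$ there is a positroid variety $\Pi_\tau$, with open stratum $\Pi_\tau^\circ$, such that
$$E_\tau=E_n\cap\Pi_\tau^\circ,\qquad\overline{E_\tau}=E_n\cap\Pi_\tau=\bigsqcup_{\tau'\le\tau}E_{\tau'} .$$
The order is graded by $c$, and its greatest element matches antipodal points.

A *diagram* of $\tau$ is a drawing $\Gamma$ of $\tau$ by $n$ simple wires in the disc, with no triple points, in which any two wires cross at most once. The matchings covered by $\tau$ are those having a diagram obtained from $\Gamma$ by smoothing one crossing.

To a diagram $\Gamma$ we attach a plabic graph $N(\Gamma)$. It has a black vertex in each region of $\Gamma$, and at each crossing a white vertex joined to the four adjacent regions. For each of the $2n$ boundary arcs it has a *leg* joining the arc to its region. Colour the regions of $\Gamma$ light and dark alternately. At a crossing $e$, give the two edges leading to dark regions the weight $t_e$, and give all other edges the weight $1$. Up to bivalent vertices this is the graph used in [La1], the $t_e$ being the conductances.

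The boundary measurement map of $N(\Gamma)$ now defines a map $\phi_\Gamma$ from the torus $\mathbb T_\Gamma$ of the $t_e$ to the Grassmannian. Its Plücker coordinates are polynomials with nonnegative coefficients, and it maps the positive points onto $E_\tau$. Let $X_\tau$ be the Zariski closure of $E_\tau$.

We also need three facts about plabic graphs and positroid varieties.

- A plabic graph without internal leaves is reduced if no strand is closed, no strand meets itself except around a boundary leaf, and no two strands pass through two edges in the same order [Po, §13].
- For a reduced graph $N$, the boundary measurement map is an open immersion from the torus $\mathbb T_N$ of edge weights modulo gauge into the open positroid variety of the strand permutation [MS].
- Positroid varieties are normal [KLS1].

**11. Lemma.** *Let $\Gamma$ be a diagram of $\tau$.*

1. *The map $\phi_\Gamma:\mathbb T_\Gamma\to X_\tau$ is an open immersion. In particular it is a positive chart.*
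2. *Let the diagram $\Gamma'$ be obtained from $\Gamma$ by smoothing a crossing $e$. For $s=t_e$ or $s=t_e^{-1}$, according to the smoothing, $\phi_\Gamma$ extends to an open immersion $\mathbb C\times\mathbb T_{\Gamma'}\to X_\tau$. Here $s$ is the first coordinate, and the restriction to $s=0$ is $\phi_{\Gamma'}$.*

*Proof.* Each strand of $N=N(\Gamma)$ runs along one side of one wire. The edge from a crossing to an adjacent region is used by the two strands facing that region. So two strands share at most one edge other than a leg. On a leg one strand begins and the other ends. A strand returns to its own leg only around a boundary leaf. Hence $N$ is reduced, and $\mathbb T_N$ is open in $\Pi_\tau$.

The faces of $N$ correspond to the segments into which the crossings cut the wires. The face weight is $(t_e/t_{e'})^{\pm1}$ for a segment between crossings $e$ and $e'$, and $t_e^{\pm1}$ for a segment between $e$ and the boundary. So every $t_e$ is a Laurent monomial in the face weights, and $\mathbb T_\Gamma\to\mathbb T_N$ is a closed immersion. Its image is therefore $X_\tau\cap\mathbb T_N$. This proves (1).

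For (2), let $\epsilon_1,\epsilon_2$ be the edges joining $e$ to the two regions which the smoothing does not merge. After a gauge transformation at $e$, both have weight $s$ and the other two edges at $e$ have weight $1$. Erasing $\epsilon_1$ and $\epsilon_2$ gives $N'=N(\Gamma')$, up to a bivalent vertex, and this graph is reduced.

We claim that erasing only $\epsilon_1$ also gives a reduced graph. The edges $\epsilon_1$ and $\epsilon_2$ are used by disjoint pairs of strands. Erasing $\epsilon_1$ reconnects the first pair into two strands of $N'$, and changes no other strand. We count shared edges other than legs.

- The two new strands share none with each other.
- Each shares at most one with a strand along a third wire, because $\Gamma'$ is a diagram.
- Each shares at most one with a strand through $\epsilon_2$, because that strand met the old pair in only one such edge.

This proves the claim, and the same holds for $\epsilon_2$.

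Let $M\cong\mathbb C^2\times\mathbb T_{N'}$ be the space of edge weights of $N$ modulo gauge, where the weights of $\epsilon_1$ and $\epsilon_2$ are allowed to vanish. It is the disjoint union of the tori of four reduced graphs, and these have distinct strand permutations. So boundary measurement is an injective birational morphism $M\to\Pi_\tau$. Since $\Pi_\tau$ is normal, it is an open immersion by Zariski's main theorem.

The map $\mathbb C\times\mathbb T_{\Gamma'}\to M$ has the form
$$(s,t')\mapsto(s\,m_1(t'),\ s\,m_2(t'),\ j(t')),$$
where $m_1,m_2$ are Laurent monomials and $j:\mathbb T_{\Gamma'}\to\mathbb T_{N'}$ is the closed immersion found in (1). So this map is a closed immersion. Its image contains $\mathbb T_\Gamma$ as a dense subset, and hence equals $X_\tau\cap M$. ∎

**12. Proposition.** *The space $E_n$ is a simplex-like positive geometry. Its faces are the pairs $(X_\tau,\overline{E_\tau})$, and they are all simplex-like. For any diagram of $\tau$, the canonical form is $\pm\bigwedge_e dt_e/t_e$.*

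*Proof.* Let $\Gamma$ be a diagram of $\tau$, and let $\Omega_\Gamma$ be the form of the chart $\phi_\Gamma$.

By Lemma 11(1), $E_\tau$ is open in $X_\tau(\mathbb R)$ and lies in the smooth locus. Let $\tau'$ be covered by $\tau$, with diagram $\Gamma'$ obtained from $\Gamma$. By Lemma 11(2), $X_\tau$ is smooth along $E_{\tau'}$, and there $\overline{E_\tau}$ is the half-space $s\ge0$. Moreover $\Omega_\Gamma$ has a simple pole along $X_{\tau'}$, with residue $\pm\Omega_{\Gamma'}$.

Every cell below $\tau$ lies in the closure of such a cell $E_{\tau'}$. Hence the interior of $\overline{E_\tau}$ is $E_\tau$, and the Zariski closure of the boundary is the union of the $X_{\tau'}$. Since $X_{\tau'}\subset\Pi_{\tau'}$, we have $X_{\tau'}\cap\overline{E_\tau}=\overline{E_{\tau'}}$. So the facets are the $\overline{E_{\tau'}}$.

There are no further poles. Let $C$ be a pole, and consider its image in $X_\tau$, which is a prime divisor. By Lemmas 1 and 2 this divisor contains a Zariski dense set of points of $\overline{E_\tau}$. It does not meet $E_\tau$, by Lemma 11(1). So it is one of the $X_{\tau'}$.

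Next we show that $\Omega_\Gamma$ has no zeros. If $\tau$ is the greatest matching, then $X_\tau$ is the Lagrangian Grassmannian $\operatorname{LG}(n-1,2n-2)$ in its Plücker embedding ([CGS], [BGKT]). Its Picard group is generated by $\mathcal O(1)$, and its canonical bundle is $\mathcal O(-n)$.

In the greatest matching, a smoothing lowers the crossing number by exactly one precisely when the two merged sectors contain no endpoint of another wire. So there are $n$ matchings covered by $\tau$. Each $X_{\tau'}$ lies in a coordinate hyperplane which does not contain $X_\tau$, and so has class $\mathcal O(1)$. The divisor of zeros of $\Omega_\Gamma$ therefore has trivial class, and is empty.

Lemma 4, applied to normalizations, carries the absence of zeros down any saturated chain. So every $\tau$ has some diagram $\Gamma_0$ for which $\Omega_{\Gamma_0}$ has no zeros. For any other diagram $\Gamma$ of $\tau$, the form $\Omega_\Gamma$ has the same simple poles. It is thus a constant multiple of $\Omega_{\Gamma_0}$, and has no zeros either.

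The proposition now follows by induction on $c(\tau)$, for all diagrams at once. For $c(\tau)=0$ the cell is a point. For $c(\tau)>0$ the form $\Omega_\Gamma$ has the required poles and residues. It is the only such form, because it has no zeros and at least one pole. ∎

*Remark.* Lemmas 1–4 do not depend on any stratification, and may be of use for other totally nonnegative spaces. We have not treated singular group compactifications or partial flag varieties of infinite type. Proposition 12 does not assert that the varieties $X_\tau$ are normal, which the definition of a positive geometry does not require.

## References

[ABL] N. Arkani-Hamed, Y. Bai and T. Lam, *Positive geometries and canonical forms*, J. High Energy Phys. 11 (2017), 039.

[BH] H. Bao and X. He, *Product structure and regularity theorem for totally nonnegative flag varieties*, Invent. Math. 237 (2024).

[Br] M. Brion, *The behaviour at infinity of the Bruhat decomposition*, Comment. Math. Helv. 73 (1998).

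[BK] M. Brion and S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.

[BL] M. Brion and D. Luna, *Sur la structure locale des variétés sphériques*, Bull. Soc. Math. France 115 (1987).

[BGKT] B. Bychkov, V. Gorbounov, A. Kazakov and D. Talalaev, *Electrical networks, Lagrangian Grassmannians, and symplectic groups*, Mosc. Math. J. 23 (2023).

[CGS] S. Chepuri, T. George and D. Speyer, *Electrical networks and Lagrangian Grassmannians*, arXiv:2106.15418.

[EK] S. Evens and S. Karp, *The totally nonnegative wonderful compactification of $G$ is a ball*, arXiv:2610.32745.

[He] X. He, *Total positivity in the De Concini–Procesi compactification*, Represent. Theory 8 (2004).

[HT] X. He and J. F. Thomsen, *Geometry of $B\times B$-orbit closures in equivariant embeddings*, Adv. Math. 216 (2007).

[HX] X. He and K. Xie, *Regularity of totally nonnegative wonderful compactification*, arXiv:2610.16332.

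[KLS1] A. Knutson, T. Lam and D. Speyer, *Positroid varieties: juggling and geometry*, Compos. Math. 149 (2013).

[KLS2] A. Knutson, T. Lam and D. Speyer, *Projections of Richardson varieties*, J. Reine Angew. Math. 687 (2014).

[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[Ku] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Birkhäuser, 2002.

[KS] S. Kumar and K. Schwede, *Richardson varieties have Kawamata log terminal singularities*, Int. Math. Res. Not. (2014).

[La1] T. Lam, *Electroid varieties and a compactification of the space of electrical networks*, Adv. Math. 338 (2018).

[La2] T. Lam, *An invitation to positive geometries*, arXiv:2208.05407.

[LY] J.-H. Lu and M. Yakimov, *Partitions of the wonderful group compactification*, Transform. Groups 12 (2007).

[Lu1] G. Lusztig, *Total positivity in reductive groups*, in Lie theory and geometry, Birkhäuser, 1994.

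[Lu2] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.

[MS] G. Muller and D. Speyer, *The twist for positroid varieties*, Proc. Lond. Math. Soc. 115 (2017).

[Po] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.

[PSW] A. Postnikov, D. Speyer and L. Williams, *Matching polytopes, toric geometry, and the totally non-negative Grassmannian*, J. Algebraic Combin. 30 (2009).

[R] K. Rietsch, *An algebraic cell decomposition of the nonnegative part of a flag variety*, J. Algebra 213 (1999).

[RW] K. Rietsch and L. Williams, *The totally nonnegative part of $G/P$ is a CW complex*, Transform. Groups 13 (2008).
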